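\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,mathrsfs}

\title{2-nerves and transport along edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\NHom}{\mathbf{NHom}}
\newcommand{\Tam}{\mathbf{Tam}}
\newcommand{\Tamps}{\mathbf{Tam}_{\mathbf{ps}}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\SCat}{[\Delta\op,\Cat]}
\DeclareMathOperator{\Cosk}{Cosk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{preremark}[theorem]{Remark}
\newenvironment{remark}{\begin{preremark}\rm}{\end{preremark}}
\newenvironment{proof}{\noindent{\sc Proof:} }{\hfill$\Box$\vskip 10pt}

\begin{document}

\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Lack and Paoli that the
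2-nerve is a biequivalence between bicategories and Tamsamani 2-categories,
including their description of its image on objects and on morphisms. A
pseudonatural transformation into a 2-nerve, with any domain, is made strict
by transporting each simplex along its edges. A single calculation shows both
that the 2-nerve is fully faithful for strict transformations and that it has
a left 2-adjoint on Tamsamani 2-categories.
\end{abstract}

The subject of this paper is the comparison between two definitions of weak
2-category, one algebraic and one simplicial.

A bicategory comes with chosen composites, and with chosen isomorphisms
expressing associativity and the unit laws. A weak 2-category in the sense of
Tamsamani \cite{Tamsamani} comes with no such choices. It is a functor
$X:\Delta\op\to\Cat$ in which $X_0$ is discrete, and in which the category
$X_n$ is equivalent, by means of the Segal map, to that of composable
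$n$-tuples of edges.

Lack and Paoli \cite{LP} compared the two by means of the {\em 2-nerve}. They
formed a 2-category $\NHom$ of bicategories, normal homomorphisms, and icons,
and assigned to a bicategory $\B$ the simplicial object $N\B$ with
$(N\B)_n=\NHom([n],\B)$. Their main result \cite[Theorem~7.3]{LP} has three
parts. First, $N$ is a biequivalence from $\NHom$ to the 2-category $\Tamps$ of
Tamsamani 2-categories, pseudonatural transformations, and modifications.
Second, the 2-nerves are singled out by four explicit conditions. Third, a
pseudonatural transformation between 2-nerves comes from a normal homomorphism
just when it is strict. All three parts are proved here, as
Theorem~\ref{thm:main}.

In \cite{LP}, a pseudonatural transformation $N\A\to N\B$ is made strict in
stages. An induction over all the degeneracies first replaces it by a
``normal'' one. Normal transformations into $N\B$ are then classified by an
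auxiliary simplicial object $(N\B)^+$, supplied by two-dimensional monad
theory \cite{BKP}. Finally $(N\B)^+$ is computed up to dimension three, and
retracted onto $N\B$. Our main simplification is to replace all of this by one
step. A simplex of $N\B$ can be transported in exactly one way along
isomorphisms of its edges. The existence of the transport lets us make a
transformation commute strictly with taking edges, and its uniqueness then
forces the transformation to commute strictly with every simplicial operator.
The domain need not be a 2-nerve.

The other simplification concerns the bicategory $GX$ of a Tamsamani
2-category $X$. We read the equations which define a simplex of a 2-nerve as
{\em definitions} of the constraints of $GX$. The comparison map $X\to NGX$
then exists in all dimensions at once, and is visibly simplicial. Its
universal property contains the full faithfulness of $N$ as a special case.
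This removes the pseudolimits of \cite[Section~7]{LP} and the verifications
face by face, as well as the subcategory $\Delta_b$ and the density theorem
used in \cite[Section~3]{LP}. Beyond elementary category theory, we quote only
three standard identities for the unit constraints of a bicategory.

Several ingredients are inherited. The bicategory $GX$ is Tamsamani's, in the
form given in \cite{LP}; for a one-object version see Leinster
\cite[Section~3.3]{Leinster}. Checking a pentagon by mapping its five vertices
to a single object is a familiar device, used for instance with tensor
products defined by a universal property. Unique transport in dimensions two
and three was observed by Lack and Paoli, who used it to characterize
2-nerves, and our deduction of that characterization is theirs with the two
cases merged. Our treatment of degenerate edges is the first step of their
normalization, and equation~\eqref{eq:phi} extends a formula of their
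Section~3. Among later works, Carrasco, Cegarra, and Garz\'on \cite{CCG}
compare the 2-nerve with other nerves, Campbell \cite{Campbell} adapts the
argument of \cite[Section~3]{LP} to a cellular nerve, and Rom\"o \cite{Romo}
constructs bicategories from 2-fold Segal spaces. We know of no earlier proof
of the whole theorem other than the original.

Section~\ref{sect:simplicial} fixes notation and contains three general
lemmas. Section~\ref{sect:nerves} describes 2-nerves and verifies their basic
properties. We make pseudonatural transformations strict in
Section~\ref{sect:strict}, and construct $GX$ in Section~\ref{sect:G}; these
two sections are independent of one another. The theorem is assembled in
Section~\ref{sect:main}.

For background on bicategories see \cite{Benabou,JY}. Ours are always small.

\section{Simplicial objects and discrete isofibrations}\label{sect:simplicial}

By a {\em simplicial object} we mean a functor $X:\Delta\op\to\Cat$. The
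objects of $X_n$ are its {\em $n$-simplices}, and $\theta^*:X_n\to X_m$ is the
functor induced by $\theta:[m]\to[n]$. We name $\theta$ by its list of values
$i_0\le\dots\le i_m$, and write $x_{i_0\dots i_m}$ for $\theta^*x$, whether $x$
is an object or a morphism of $X_n$. Thus $x$ has vertices $x_i$ and edges
$x_{ij}$.

The {\em spine} of $x$ is the list $(x_{01},\dots,x_{n-1,n})$. Taking spines
gives the {\em Segal map}
$$S_n:X_n\to X_1^n=X_1\times_{X_0}\dots\times_{X_0}X_1 .$$
We call $X$ a {\em Tamsamani 2-category} if $X_0$ is discrete and $S_n$ is an
equivalence for all $n\ge2$. Since restriction along an equivalence is a fully
faithful functor between functor categories, we have:

\begin{lemma}\label{lem:spine}
Let $X$ be a Tamsamani 2-category and $H,K:X_1^n\to C$ functors. Each natural
transformation $HS_n\to KS_n$ has the form $\gamma S_n$ for a unique
$\gamma:H\to K$, and $\gamma$ is invertible if $\gamma S_n$ is.
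\end{lemma}

In other words, natural families indexed by composable tuples may be defined
on spines, and equations between them may be checked on spines.

The {\em $k$-coskeleton} $\Cosk_kX$ has as its value at $[n]$ the limit of the
$X_m$, taken over all $[m]\to[n]$ with $m\le k$. We say that $X$ is {\em
$k$-coskeletal} if the canonical map $X\to\Cosk_kX$ is invertible. For $k=1$
we write the components of this map as
$$c_n:X_n\to(\Cosk_1X)_n .$$
An object or morphism of the codomain is a family of vertices $x_i$ and edges
$x_{ij}$, for $i<j$, with matching endpoints.

A functor $p:E\to B$ is a {\em discrete isofibration} if each isomorphism with
domain $pe$ is the image of exactly one isomorphism with domain $e$. In
particular, an isomorphism which $p$ sends to an identity is itself an
identity.

\begin{lemma}\label{lem:dif}
Let $u:E\to E'$ be an equivalence. If $p:E'\to B$ and $pu$ are both discrete
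isofibrations, then $u$ is an isomorphism.
\end{lemma}

\begin{proof}
We need $u$ to be bijective on objects. If $ue_1=ue_2$, some isomorphism
$e_1\to e_2$ is sent by $u$, and so by $pu$, to an identity; thus $e_1=e_2$.
Given $e'\in E'$, choose $\beta:ue\cong e'$, and lift $p\beta$ along $pu$ to
$\epsilon:e\cong e_1$. Then $u\epsilon$ and $\beta$ both lift $p\beta$ along
$p$, so they are equal and $ue_1=e'$.
\end{proof}

A {\em pseudonatural transformation} $P:X\to Y$ consists of functors
$P:X_n\to Y_n$ and invertible {\em constraints}
$\pi_\theta x:\theta^*Px\to P\theta^*x$, natural in $x$, such that
$\pi_{\mathrm{id}}=1$ and
\begin{equation}\label{eq:ps}
\pi_{\theta\eta}x=\pi_\eta(\theta^*x)\cdot\eta^*(\pi_\theta x).
\end{equation}
It is {\em strict}, or 2-natural, if all its constraints are identities. We
write $\SCat$ for the 2-category of simplicial objects, strict
transformations, and modifications, and $\Tam$ for its full sub-2-category of
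Tamsamani 2-categories. The 2-category $\Tamps$ has the same objects as
$\Tam$, but all pseudonatural transformations and their modifications.

Suppose that we choose an isomorphism $\psi x:Px\to Qx$ for every simplex $x$
of $X$, subject to no conditions. Conjugation by $\psi$ makes the $Q$ into
functors, and supplies constraints
\begin{equation}\label{eq:transport}
\kappa_\theta x=\psi(\theta^*x)\cdot\pi_\theta x\cdot\theta^*(\psi x)^{-1}
\end{equation}
which again satisfy \eqref{eq:ps}. So $Q$ is pseudonatural, and $\psi:P\to Q$
is an invertible modification. The following consequence is standard.

\begin{lemma}\label{lem:pointwise}
If $u:X\to Y$ is a morphism of $\Tam$ and each $u_n$ is an equivalence, then
$u$ is an equivalence in $\Tamps$.
\end{lemma}

\begin{proof}
Choose functors $v_n$ and natural isomorphisms $1\cong u_nv_n$. By
\eqref{eq:transport}, the $u_nv_n$ form a pseudonatural transformation
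isomorphic to $1_Y$. Its constraints
$u_m\theta^*v_n=\theta^*u_nv_n\cong u_mv_m\theta^*$ lift uniquely through the
fully faithful $u_m$, making $v$ pseudonatural with $uv\cong1$. The resulting
invertible modification $uvu\cong u$ lifts in the same way to $vu\cong1$.
\end{proof}

\section{The 2-nerve of a bicategory}\label{sect:nerves}

In a bicategory we write $*$ for horizontal and $\cdot$ for vertical
composition. The constraints are $\alpha:(h*g)*f\to h*(g*f)$,
$\lambda:1*f\to f$, and $\rho:f*1\to f$. The axioms are the pentagon
$(1*\alpha)\cdot\alpha\cdot(\alpha*1)=\alpha\cdot\alpha$ and the triangle
$\rho*1=(1*\lambda)\cdot\alpha$. They imply Kelly's identities
(\cite{Kelly}; see \cite[Section~2.2]{JY} for bicategories)
\begin{equation}\label{eq:Kelly}
\lambda_1=\rho_1,\qquad
\lambda_g*1_f=\lambda_{g*f}\cdot\alpha,\qquad
\rho_{g*f}=(1_g*\rho_f)\cdot\alpha .
\end{equation}

A {\em normal homomorphism} $F:\A\to\B$ consists of a function on objects,
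functors between hom-categories which preserve identity 1-cells, and natural
isomorphisms $\phi:Fg*Ff\to F(g*f)$, such that
\begin{gather}
\rho=F\rho\cdot\phi,\qquad \lambda=F\lambda\cdot\phi, \tag{H1}\label{H1}\\
F\alpha\cdot\phi\cdot(\phi*1)=\phi\cdot(1*\phi)\cdot\alpha. \tag{H2}\label{H2}
\end{gather}
An {\em icon} $\tau:F\to F'$, between normal homomorphisms which agree on
objects, is a natural family $\tau_f:Ff\to F'f$ with $\tau_1=1$ and
$\tau_{g*f}\cdot\phi=\phi'\cdot(\tau_g*\tau_f)$. These are the 1-cells and
2-cells of $\NHom$.

Regard $[n]$ as a bicategory whose only 2-cells are identities. The 2-nerve
$N:\NHom\to\SCat$ is defined by $(N\B)_n=\NHom([n],\B)$. Thus an $n$-simplex
$x$ of $N\B$ consists of objects $x_i$, 1-cells $x_{ij}:x_i\to x_j$ for
$i\le j$, and invertible 2-cells
$$\sigma_{ijk}=\sigma^x_{ijk}:x_{jk}*x_{ij}\to x_{ik}\qquad(i\le j\le k),$$
such that, for $i\le j\le k\le l$,
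\begin{gather}
x_{ii}=1,\qquad \sigma_{iij}=\rho,\qquad \sigma_{ijj}=\lambda,
\tag{N1}\label{N1}\\
\sigma_{ijl}\cdot(\sigma_{jkl}*1)=\sigma_{ikl}\cdot(1*\sigma_{ijk})\cdot\alpha.
\tag{N2}\label{N2}
\end{gather}
A morphism $t:x\to y$ requires that $x$ and $y$ have the same vertices, and
consists of 2-cells $t_{ij}:x_{ij}\to y_{ij}$ with
\begin{equation}
t_{ii}=1,\qquad t_{ik}\cdot\sigma^x_{ijk}=\sigma^y_{ijk}\cdot(t_{jk}*t_{ij}).
\tag{N3}\label{N3}
\end{equation}
The functors $\theta^*$ act by reindexing. The map $NF$ applies $F$ to
vertices and edges, and replaces $\sigma_{ijk}$ by $F\sigma_{ijk}\cdot\phi$.
The component of $N\tau$ at $x$ has edges $\tau_{x_{ij}}$.

The data with a repeated index are prescribed, consistently since
$\lambda_1=\rho_1$. The equations with a repeated index are then automatic.
For \eqref{N3} this is the naturality of $\lambda$ and $\rho$. For \eqref{N2}
it is the triangle when $j=k$, and follows from \eqref{eq:Kelly} and
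naturality when $i=j$ or $k=l$. So in constructing simplices and their
morphisms we need consider only distinct indices. In particular, we identify
$(N\B)_0$ with the discrete category of objects of $\B$, and $(N\B)_1$ with
the disjoint union of its hom-categories.

\begin{proposition}\label{prop:nerve}
The 2-nerve $Y=N\B$ of a bicategory is a 3-coskeletal Tamsamani 2-category,
and every $c_n:Y_n\to(\Cosk_1Y)_n$ is a discrete isofibration.
\end{proposition}

\begin{proof}
Each datum and each equation above involves at most four indices. So an object
or morphism of $Y_n$ amounts to a compatible family of its restrictions along
the maps $[m]\to[n]$ with $m\le3$, and $Y$ is 3-coskeletal.

An isomorphism with domain $c_nx$ is a family of invertible 2-cells
$t_{ij}:x_{ij}\to y_{ij}$ for $i<j$. There is exactly one choice of the
$\sigma^y_{ijk}$ which satisfies \eqref{N3}. With this choice, by naturality
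of $\alpha$, each side of \eqref{N2} for $y$ is the corresponding side for
$x$, preceded by $((t_{kl}*t_{jk})*t_{ij})^{-1}$ and followed by $t_{il}$. So
$y$ is a simplex, and $c_n$ is a discrete isofibration.

For the Segal maps, let $n=m+1\ge2$. Then $S_n=(S_m\times_{Y_0}1)R$, where
$$R:Y_n\to Y_m\times_{Y_0}Y_1,\qquad Rx=(x_{0\dots m},x_{mn}).$$
As $Y_0$ is discrete and $S_1$ is the identity, it suffices by induction to
show that $R$ is an equivalence.

A morphism $Rx\to Ry$ provides all the $t_{ij}$ except the $t_{in}$ with
$i<m$, and these are uniquely determined by \eqref{N3} for $imn$. The
remaining cases of \eqref{N3} are those for $ijn$ with $i<j<m$. They hold
because in both $x$ and $y$ we have, by \eqref{N2},
$$\sigma_{ijn}=\sigma_{imn}\cdot(1*\sigma_{ijm})\cdot\alpha\cdot
(\sigma_{jmn}*1)^{-1},$$
and $t$ commutes with each of the four factors. Thus $R$ is fully faithful.

Given $x\in Y_m$ and a 1-cell $f:x_m\to b$, extend $x$ by putting $x_n=b$ and
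$$x_{in}=f*x_{im}\quad(i\le m),\qquad
\sigma_{ijn}=(1_f*\sigma_{ijm})\cdot\alpha\quad(i<j\le m).$$
Let $i<j<k\le m$, and write $e=\sigma_{ikm}\cdot(1*\sigma_{ijk})$. The
naturality of $\alpha$, together with \eqref{N2} for $ijkm$, gives
\begin{align*}
\sigma_{ijn}\cdot(\sigma_{jkn}*1)
 &=(1_f*e)\cdot(1*\alpha)\cdot\alpha\cdot(\alpha*1),\\
\sigma_{ikn}\cdot(1*\sigma_{ijk})\cdot\alpha
 &=(1_f*e)\cdot\alpha\cdot\alpha .
\end{align*}
These agree by the pentagon, so we have an $n$-simplex. Its image under $R$ is
$(x,f*1)\cong(x,f)$, and so $R$ is essentially surjective.
\end{proof}

\section{Pseudonatural transformations into 2-nerves}\label{sect:strict}

This section contains the transport argument. By
Proposition~\ref{prop:nerve}, it applies whenever $Y$ is a 2-nerve.

\begin{theorem}\label{thm:strict}
Let $Y$ be a simplicial object for which $Y_0$ is discrete and every $c_n$ is
a discrete isofibration. For any simplicial object $X$, every pseudonatural
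transformation $P:X\to Y$ is isomorphic to a strict one.
\end{theorem}

\begin{proof}
We choose isomorphisms $\psi x:Px\to Qx$ for which the constraints $\kappa$ of
\eqref{eq:transport} are identities. Let $s$ be the map $[1]\to[0]$.

For a degenerate edge $s^*a$, take
$\psi(s^*a)=(\pi_sa)^{-1}:Ps^*a\to s^*Pa$. This is unambiguous, since $a$ is
the only vertex of $s^*a$. For all other edges, and for all vertices, take
$\psi$ to be the identity. Then $\kappa_s=1$.

Now let $x\in X_n$ with $n\ge2$. As $Y_0$ is discrete, the isomorphisms
$$(Px)_{ij}\xrightarrow{\ \pi_{ij}x\ }P(x_{ij})
\xrightarrow{\ \psi(x_{ij})\ }Q(x_{ij})\qquad(i<j)$$
form an isomorphism in $(\Cosk_1Y)_n$ with domain $c_nPx$. Let $\psi x$ be its
lifting with domain $Px$. Then $\kappa_{ij}=1$ for $i<j$, by
\eqref{eq:transport}. This holds also for $n=1$, where $ij$ is the identity
map.

The constraints for maps $[0]\to[n]$ lie in $Y_0$, so are identities. A
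constant map $[1]\to[n]$ is the composite of $s$ with such a map, so its
constraint is an identity by \eqref{eq:ps}. Hence $\kappa_\eta=1$ for {\em
every} $\eta$ with domain $[1]$.

Finally, let $\theta:[m]\to[n]$ be arbitrary. For each $\eta:[1]\to[m]$ we
have
$$1=\kappa_{\theta\eta}x=\kappa_\eta(\theta^*x)\cdot\eta^*(\kappa_\theta x)
=\eta^*(\kappa_\theta x).$$
So the discrete isofibration $c_m$ sends the isomorphism $\kappa_\theta x$ to
an identity, and therefore $\kappa_\theta x=1$.
\end{proof}

\section{The bicategory of a Tamsamani 2-category}\label{sect:G}

Let $X$ be a Tamsamani 2-category. We construct a bicategory $GX$ and a strict
transformation $u:X\to NGX$, and then show that $u$ is universal.

The objects of $GX$ are those of $X_0$, its hom-categories are the fibres of
$X_1\to X_0\times X_0$, and its identity 1-cells are the degenerate edges.
Using an inverse equivalence to $S_2$, choose a functor $*:X_1^2\to X_1$ and
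an isomorphism
$$\sigma x:x_{12}*x_{01}\to x_{02}$$
natural in $x\in X_2$. Each composite $g*f$ has the correct endpoints, since
$(f,g)$ is isomorphic to a spine and $X_0$ is discrete. For a simplex $x$ of
any dimension, put $\sigma_{ijk}=\sigma^x_{ijk}=\sigma(x_{ijk})$.

Define $\rho_f=\sigma^f_{001}$ and $\lambda_f=\sigma^f_{011}$ for $f\in X_1$;
these are natural isomorphisms. By Lemma~\ref{lem:spine}, there is a unique
natural isomorphism $\alpha:(h*g)*f\to h*(g*f)$ such that
$$\sigma_{013}\cdot(\sigma_{123}*1)=\sigma_{023}\cdot(1*\sigma_{012})\cdot\alpha$$
for every 3-simplex. Now {\em every simplex $x$ of $X$ satisfies \eqref{N1}
and \eqref{N2}}, for these are just the definitions, applied to $x_i$, to
$x_{ij}$, and to $x_{ijkl}$. Likewise every morphism of $X_n$ satisfies
\eqref{N3}, since $X_0$ is discrete and $\sigma$ is natural.

By Lemma~\ref{lem:spine}, the two axioms for a bicategory may be checked on
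spines. For a 2-simplex, \eqref{N2} with indices $0112$ reads
$$\sigma_{012}\cdot(\rho*1)=\sigma_{012}\cdot(1*\lambda)\cdot\alpha,$$
and cancelling $\sigma_{012}$ gives the triangle.

For the pentagon, let $x$ be a 4-simplex. To each bracketing $w$ of the part
of the spine from $i$ to $j$ we attach an isomorphism $e_w:w\to x_{ij}$. For a
single edge it is the identity, and if $w'$ runs from $j$ to $k$ then
$e_{w'*w}=\sigma_{ijk}\cdot(e_{w'}*e_w)$. Composing \eqref{N2} with
$(e_{w''}*e_{w'})*e_w$, and using the naturality of $\alpha$, gives
$$e_{(w''*w')*w}=e_{w''*(w'*w)}\cdot\alpha .$$
So $\alpha$ commutes with the maps $e$, and by their recursive definition so
do $\alpha*1$ and $1*\alpha$. The two paths around the pentagon therefore
agree after composition with an isomorphism to $x_{04}$, and so are equal.

Thus $GX$ is a bicategory. Since \eqref{N1}--\eqref{N3} hold, the formulas
$$ux=(x_i,\,x_{ij},\,\sigma^x_{ijk}),\qquad ut=(t_{ij})$$
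define functors $u_n:X_n\to(NGX)_n$, and these commute with reindexing. The
functors $u_0$ and $u_1$ are identities. For $n\ge2$ we have $S_nu_n=S_n$, and
both Segal maps are equivalences, one by hypothesis and the other by
Proposition~\ref{prop:nerve}. We have shown:

\begin{proposition}\label{prop:unit}
For a Tamsamani 2-category $X$, each choice of $*$ and $\sigma$ gives a
bicategory $GX$ and a strict transformation $u:X\to NGX$. Every $u_n$ is an
equivalence, and $u_0$ and $u_1$ are identities.
\end{proposition}

\begin{theorem}\label{thm:universal}
For each such choice, and each bicategory $\B$, the functor
$$\NHom(GX,\B)\to\SCat(X,N\B),\qquad F\mapsto NF\circ u,$$
is an isomorphism of categories. Hence $G$ extends to a left 2-adjoint of
$N:\NHom\to\Tam$.
\end{theorem}

\begin{proof}
Let $P:X\to N\B$ be strict; we seek $F$ with $P=NF\circ u$. On objects and on
hom-categories $F$ must be given by $P$ in dimensions $0$ and $1$. As $P$ is
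strict, $F$ preserves identity 1-cells, and $P$ acts as $F$ on the vertices
and edges of every object and morphism of $X_n$. What remains of the equation
$P=NF\circ u$ is
\begin{equation}\label{eq:phi}
\sigma^{Px}_{ijk}=F\sigma^x_{ijk}\cdot\phi .
\end{equation}
The isomorphism $(F\sigma^x_{012})^{-1}\cdot\sigma^{Px}_{012}$ is natural in
$x\in X_2$, by \eqref{N3}. So by Lemma~\ref{lem:spine} exactly one natural
isomorphism $\phi:Fg*Ff\to F(g*f)$ satisfies \eqref{eq:phi} for 2-simplices
and $ijk=012$. Applying this case to $x_{ijk}$ gives \eqref{eq:phi} in
general.

We must check that $(F,\phi)$ is a normal homomorphism. For an edge $x$, the
cases $001$ and $011$ of \eqref{eq:phi} are \eqref{H1}. For a 3-simplex $x$,
write $e=\sigma^x_{023}\cdot(1*\sigma^x_{012})$. Then \eqref{eq:phi}, the
naturality of $\phi$, and \eqref{N2} for $x$ give
\begin{align*}
\sigma^{Px}_{013}\cdot(\sigma^{Px}_{123}*1)
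 &=Fe\cdot F\alpha\cdot\phi\cdot(\phi*1),\\
\sigma^{Px}_{023}\cdot(1*\sigma^{Px}_{012})\cdot\alpha
 &=Fe\cdot\phi\cdot(1*\phi)\cdot\alpha .
\end{align*}
The left sides agree by \eqref{N2} for $Px$. Cancelling $Fe$ gives \eqref{H2}
on spines, and so everywhere. Thus the functor is bijective on objects.

Now let $\mu:NF\circ u\to NF'\circ u$ be a modification. Since $(N\B)_0$ is
discrete, $F$ and $F'$ agree on objects. In dimension one, $\mu$ is a natural
family $\tau_f:Ff\to F'f$. Since $\mu$ commutes with reindexing, we have
$\tau_1=1$ and $(\mu x)_{ij}=\tau_{x_{ij}}$ for every simplex $x$. So $\tau$
is the only possible preimage of $\mu$, and it is a preimage provided that it
is an icon. For a 2-simplex $x$ with spine $(f,g)$, the naturality of $\tau$,
followed by \eqref{N3} for $\mu x$, gives
$$F'\sigma^x_{012}\cdot\tau_{g*f}\cdot\phi
=\tau_{x_{02}}\cdot F\sigma^x_{012}\cdot\phi
=F'\sigma^x_{012}\cdot\phi'\cdot(\tau_g*\tau_f).$$
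Cancelling $F'\sigma^x_{012}$ gives the remaining icon axiom on spines, and so
everywhere.
\end{proof}

Suppose now that $X=N\A$, which is a Tamsamani 2-category by
Proposition~\ref{prop:nerve}. We may choose $*$ to be the composition of $\A$,
and $\sigma x$ to be the 2-cell $\sigma^x_{012}$ belonging to the 2-simplex
$x$. The constraints of $\A$ satisfy the equations which determine those of
$GX$, by \eqref{N1} and \eqref{N2}. So $GX=\A$ and $u$ is the identity, and
Theorem~\ref{thm:universal} becomes:

\begin{theorem}\label{thm:ff}
For all bicategories $\A$ and $\B$, the functor
$N:\NHom(\A,\B)\to\SCat(N\A,N\B)$ is an isomorphism of categories.
\end{theorem}

\section{The biequivalence and its image}\label{sect:main}

We can now prove \cite[Theorem~7.3]{LP}, together with the characterization
\cite[Theorem~7.1]{LP} to which its statement refers. Recall that a 2-functor
is a {\em biequivalence} if it induces equivalences of hom-categories and
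every object of its codomain is equivalent to one in its image.

\begin{theorem}[Lack--Paoli]\label{thm:main}
\begin{enumerate}
\item[(a)] The 2-functor $N:\NHom\to\Tamps$ is a biequivalence.
\item[(b)] A simplicial object $X$ is isomorphic in $\SCat$ to the 2-nerve of
a bicategory exactly when the following hold:
\begin{enumerate}
\item[(i)] $X$ is 3-coskeletal;
\item[(ii)] $X_0$ is discrete;
\item[(iii)] every Segal map $S_n:X_n\to X_1^n$ is an equivalence;
\item[(iv)] $c_n:X_n\to(\Cosk_1X)_n$ is a discrete isofibration for $n=2,3$.
\end{enumerate}
\item[(c)] A pseudonatural transformation $N\A\to N\B$ has the form $NF$
exactly when it is strict, and $F$ is then unique.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (c) is contained in Theorem~\ref{thm:ff}.

For (a), the functor $\NHom(\A,\B)\to\Tamps(N\A,N\B)$ is fully faithful by
Theorem~\ref{thm:ff}. It is essentially surjective by (c) and
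Theorem~\ref{thm:strict}. Each Tamsamani 2-category $X$ is equivalent in
$\Tamps$ to $NGX$, by Proposition~\ref{prop:unit} and
Lemma~\ref{lem:pointwise}.

For (b), the four conditions are invariant under isomorphism, and hold for
2-nerves by Proposition~\ref{prop:nerve}. Conversely, let $X$ satisfy them. By
(ii) and (iii) we have the map $u:X\to NGX$ of Proposition~\ref{prop:unit}. As
$u_0$ and $u_1$ are identities, $X$ and $NGX$ have the same 1-coskeleton, and
$c_nu_n=c_n$. By (iv), Proposition~\ref{prop:nerve}, and Lemma~\ref{lem:dif},
the equivalences $u_2$ and $u_3$ are isomorphisms. Hence $\Cosk_3u$ is
invertible. Both $X$ and $NGX$ are 3-coskeletal, so $u$ is invertible too.
\end{proof}

\begin{remark}
Conditions (i) and (iv) may together be replaced by the requirement that {\em
all} the $c_n$ be discrete isofibrations, since Lemma~\ref{lem:dif} then
applies to every $u_n$. So the 2-nerves are the Tamsamani 2-categories whose
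simplices can be transported uniquely along isomorphisms of their edges.
\end{remark}

Neither $N$ nor $G$ changes the set of objects, so the theorem restricts to
structures with a single object. There it gives a biequivalence from the
2-category of monoidal categories, normal strong monoidal functors, and
monoidal transformations, to the full sub-2-category of $\Tamps$ consisting of
those $X$ for which $X_0$ is a point.

\end{document}
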